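\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.61cm,right=2.61cm,top=2.72cm,bottom=2.72cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SD}{\Sigma_D}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of stability for the Sobolev inequality in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
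\subjclass[2020]{26D10, 35A23, 35B33, 49J40}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ciraolo, Pacella and Polvara: if the minimizers of the Sobolev quotient in a cone are nondegenerate, then they are finitely many up to the natural invariances, and an inequality of Bianchi--Egnell type holds. We fix the scale by a balancing condition and bound the error in the Euler--Lagrange equation by the deficit. Suitable test functions in this one bound then give both the compactness of minimizing sequences and the local estimate. No spectral theory, elliptic regularity, projection onto the minimizers or concentration-compactness lemma is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stability of the sharp Sobolev inequality in a cone which need not be convex. Given $N\ge3$ and a smooth domain $D\subset\S^{N-1}$, set
\begin{equation}\label{cone}
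\SD=\{rq:\ r>0,\ q\in D\}.
\end{equation}
As in \cite{CPP}, we take $\SD$ to be Lipschitz and $\bar D$ to lie in the open hemisphere $\S^{N-1}_+$. We write $p=2^*=\frac{2N}{N-2}$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\SD)}$. On the space
$$
\mathcal D^{1,2}(\SD)=\{u\in L^{p}(\SD):\ |\nabla u|\in L^2(\SD)\}
$$
the Sobolev quotient $Q_D(u)=\|\nabla u\|_2/\|u\|_p$ has a positive infimum $S_D$ (see \cite[Theorem 2.1]{LPT}), so that
\begin{equation}\label{sobolev}
\|\nabla\varphi\|_2\ge S_D\|\varphi\|_p\qquad\forall\varphi\in\mathcal D^{1,2}(\SD).
\end{equation}
By a minimizer we mean a nonzero function giving equality in \eqref{sobolev}.

In the whole of $\R^N$, Aubin \cite{Aubin} and Talenti \cite{Talenti} showed that the corresponding constant $S$ is attained by the bubble
$$
U(x)=(1+|x|^2)^{-\frac{N-2}{2}}.
$$
Bianchi and Egnell \cite{BE} then proved that the Sobolev deficit controls the squared distance from the minimizers. The bubble remains optimal in convex cones \cite{LPT}. In the cones considered here minimizers always exist \cite{CP}, but they may be nonradial \cite{CPP0}, and then no formula for them is available.

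The rescaling
$$
u_s(x)=s\,u(s^{\frac{2}{N-2}}x),\qquad s>0,
$$
preserves both norms in \eqref{sobolev}. Accordingly, for a minimizer $V$ we put
$$
\mathcal M_V=\{cV_s:\ c\in\R\setminus\{0\},\ s>0\},\qquad
d(\varphi,\mathcal M_V)=\inf_{u\in\mathcal M_V}\|\nabla(\varphi-u)\|_2 .
$$
Our aim is a simple proof of the following result of Ciraolo, Pacella and Polvara \cite[Theorem 1.1]{CPP}. Their notion of nondegeneracy is recalled in Definition \ref{nondeg}.

\begin{theorem}\label{main}
Let $\SD$ be as above, with $\bar D\subset\S^{N-1}_+$, and suppose that all minimizers are nondegenerate. Then:
\begin{enumerate}
\item there are finitely many minimizers $V^{(1)},\dots,V^{(m)}$, $m\ge1$, with $\|\nabla V^{(i)}\|_2=1$, such that the set of all minimizers is $\mathcal M_{V^{(1)}}\cup\dots\cup\mathcal M_{V^{(m)}}$;
\item there is $C_D>0$ such that every $\varphi\in\mathcal D^{1,2}(\SD)\setminus\{0\}$ satisfies
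\begin{equation}\label{stability}
\|\nabla\varphi\|_2^2-S_D^2\|\varphi\|_{2^*}^2\ge C_D\min_{i=1,\dots,m}d(\varphi,\mathcal M_{V^{(i)}})^2 .
\end{equation}
\end{enumerate}
\end{theorem}

The only earlier proof we know, that of \cite{CPP}, follows the two-step scheme of \cite{BE}, which is surveyed in \cite{Frank}. In the local step, pointwise bounds for $V$ and a Hardy inequality show that a weighted Laplacian has discrete spectrum. Its first two eigenvalues are identified, $\varphi$ is projected onto $\mathcal M_V$, and the deficit is expanded to second order. The global step is the compactness of minimizing sequences up to rescaling. This is quoted from \cite{CP}, where it comes from a blow-up analysis. A shorter route to compactness was later given by Nazarov and Rastegaev \cite{NR}, through the concentration-compactness principle of Lions \cite{Lions} on the compactified cone.

Here both steps come from one elementary estimate, Lemma \ref{residual}, which bounds the error in the Euler--Lagrange equation by the square root of the deficit. We apply it to functions normalized by
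\begin{equation}\label{introbal}
S_D\|u\|_p=1,\qquad \int_{\SD}\frac{1-|x|^2}{1+|x|^2}\,|u|^p\,dx=0 .
\end{equation}
For a minimizing sequence we test the estimate with the weak limit and with cut-offs of the sequence, and obtain strong convergence. Near a minimizer $V$ we test it with the normalized difference from $V$, and obtain the local estimate. The normalization \eqref{introbal} is the same in both steps. In the first it keeps the mass from escaping to the vertex or to infinity. In the second it excludes the zero mode generated by rescaling, so no nearest point on $\mathcal M_V$ has to be found. Besides \eqref{sobolev}, we use only textbook facts and the optimality of $U$ in $\R^N$.

The separate ingredients have the following origins. Lemma \ref{residual} is a form of the completion of the square of Dolbeault and Jankowiak \cite[Section 2]{DJ}. The second condition in \eqref{introbal} is one component of Hersch's center of mass condition \cite{Hersch}, and a smooth version of the half-mass normalization of \cite{Lions,NR}. Center of mass conditions appear in other stability problems, see \cite{Fuglede}, \cite{Konig} and the references therein. Lemma \ref{local} is the familiar comparison with the half-space, with $U$ as test function as in \cite{NR}. Deriving compactness from an approximate equation is classical, see \cite[Section 8.3]{Willem} and \cite{FL}. In $\R^N$, Dietze and Nam \cite{DN} gave another elementary compactness proof, based on translations, cut-offs and the Brezis--Lieb lemma, and the distance from a bubble was bounded by the error in the equation in \cite{CFM}. Passing to the limit in normalized differences is the usual device in local uniqueness proofs. Our contribution is to combine these ideas so that one estimate and one normalization prove the whole theorem, compactness included.

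\medskip
\noindent{\bf Organization of the paper.} Section \ref{variational} contains the basic estimate and the compactness of balanced minimizing sequences. In Section \ref{proofs} we establish the local estimate and deduce Theorem \ref{main}.

\section{Variational analysis}\label{variational}

We write $H=\mathcal D^{1,2}(\SD)$. By \eqref{sobolev} this is a Hilbert space with scalar product $\langle u,v\rangle=\int\nabla u\cdot\nabla v\,dx$ and norm $\|u\|=\|\nabla u\|_2$. Integrals are over $\SD$ unless otherwise indicated. To absorb the constant $S_D$ we set
$$
d\mu=S_D^p\,dx,\qquad [u]=\Big(\int|u|^p\,d\mu\Big)^{1/p},\qquad \delta(u)=\|u\|^2-[u]^2,\qquad f(u)=|u|^{p-2}u .
$$
Thus \eqref{sobolev} reads $[u]\le\|u\|$, and $\delta$ is the deficit in \eqref{stability}. We shall use three standard facts.
\begin{itemize}
\item[(a)] A bounded sequence in $H$ has a subsequence which converges weakly in $H$, almost everywhere, and in $L^2$ on bounded subsets of $\SD$ (Rellich's theorem).
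\item[(b)] If a bounded sequence in $L^q$, $1<q<\infty$, converges almost everywhere, then it converges weakly to the same limit.
\item[(c)] The maps $u\mapsto f(u)$ and $u\mapsto f'(u)=(p-1)|u|^{p-2}$ are continuous from $L^p$ to $L^{p/(p-1)}$ and to $L^{p/(p-2)}$, respectively.
\end{itemize}

\subsection{The case of a generic function}

The whole proof rests on the following estimate.

\begin{lemma}\label{residual}
If $u\in H$ and $[u]=1$, then
\begin{equation}\label{key}
\Big|\langle u,\eta\rangle-\int f(u)\eta\,d\mu\Big|\le\sqrt{\delta(u)}\,\|\eta\|\qquad\forall\eta\in H .
\end{equation}
\end{lemma}

\begin{proof}
For $v\in H$ the H\"older and Sobolev inequalities give $2\int f(u)v\,d\mu\le2\|v\|\le1+\|v\|^2$. With $v=u+t\eta$ this becomes
$$
\delta(u)+2t\Big(\langle u,\eta\rangle-\int f(u)\eta\,d\mu\Big)+t^2\|\eta\|^2\ge0\qquad\forall t\in\R .
$$
Hence the discriminant is nonpositive, which is \eqref{key}.
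\end{proof}

In particular, a minimizer $V$ with $\|V\|=[V]=1$ satisfies
\begin{equation}\label{EL}
\langle V,\eta\rangle=\int f(V)\eta\,d\mu\qquad\forall\eta\in H .
\end{equation}
In view of \eqref{EL}, the second variation of the Sobolev quotient at $V$ is a positive multiple of
\begin{equation}\label{QV}
Q_V(\eta)=\|\eta\|^2-\int f'(V)\eta^2\,d\mu+(p-2)\langle V,\eta\rangle^2 .
\end{equation}

\begin{definition}[\cite{CPP}]\label{nondeg}
A minimizer $V$, normalized by $\|V\|=1$, is \textbf{nondegenerate} if every $\eta\in H$ with $Q_V(\eta)=0$ is a linear combination of $V$ and
$$
Z_V:=\partial_sV_s|_{s=1}=V+\tfrac{2}{N-2}\,x\cdot\nabla V .
$$
\end{definition}

Next we show that \eqref{sobolev} improves for functions with small support away from the vertex.

\begin{lemma}\label{local}
There is $\theta\in(0,1)$ such that every $x_0\in\overline{\SD}\setminus\{0\}$ is the center of a ball $B$ with
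$$
[\chi u]\le\theta\,\|\chi u\|\qquad\forall u\in H,\quad\forall\chi\in C_c^\infty(B).
$$
\end{lemma}

\begin{proof}
Since $U$ is radial and optimal in $\R^N$, and $\frac12-\frac1p=\frac1N$, we have
\begin{equation}\label{strict}
S_D\le Q_D(U)=\Big(\frac{|D|}{|\S^{N-1}|}\Big)^{1/N}S<2^{-1/N}S .
\end{equation}
Fix $\e>0$ such that $\theta:=(1+\e)2^{1/N}S_D/S<1$, and write $v=\chi u$. If $x_0\in\SD$, take $B\subset\SD$. The Sobolev inequality in $\R^N$ then gives $[v]\le (S_D/S)\|v\|\le\theta\|v\|$.

If $x_0\in\partial\SD$, the boundary is $C^1$ near $x_0$. So, for $B$ small and in suitable orthonormal coordinates, $\SD\cap B=\{x_N>\gamma(x')\}\cap B$ with an $\e$-Lipschitz function $\gamma:\R^{N-1}\to\R$. Extend $v$ by zero from this set to $\{x_N>\gamma(x')\}$ and put $\tilde v(y)=v(y',|y_N|+\gamma(y'))$. Then $\tilde v\in H^1(\R^N)$, and on each half-space the change of variables preserves volume. Therefore
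$$
2^{1/p}S\|v\|_p=S\|\tilde v\|_{L^p(\R^N)}\le\|\nabla\tilde v\|_{L^2(\R^N)}\le2^{1/2}(1+\e)\|v\|,
$$
that is, $[v]\le\theta\|v\|$.
\end{proof}

\subsection{The case of balanced functions}

We call \emph{balanced} the elements of the closed set
$$
X=\Big\{u\in H:\ [u]=1,\ \int h|u|^p\,d\mu=0\Big\},\qquad\text{where}\quad h(x)=\frac{1-|x|^2}{1+|x|^2}.
$$
If $[\varphi]=1$, then $\int h|\varphi_s|^p\,d\mu=\int h(s^{-\frac{2}{N-2}}x)|\varphi|^p\,d\mu$ increases continuously and strictly from $-1$ to $1$ as $s$ runs over $(0,\infty)$. Hence every $\varphi\in H\setminus\{0\}$ can be written uniquely as
\begin{equation}\label{decomp}
\varphi=c\,u_s\qquad\text{with }c>0,\ s>0,\ u\in X .
\end{equation}

\begin{proposition}\label{compact}
If $u_n\in X$ and $\delta(u_n)\to0$, then a subsequence of $(u_n)$ converges in $H$ to a minimizer $V\in X$.
\end{proposition}

\begin{proof}
Since $\|u_n\|\to1$, we may assume that $u_n$ converges to some $V\in H$ as in (a). Taking $\eta=V$ in \eqref{key} and applying (b) to $f(u_n)$, we get
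$$
\|V\|^2=[V]^p\le\|V\|^p .
$$
If $V\ne0$, this gives $\|V\|\ge1=\lim\|u_n\|$. Then the convergence is strong, so $V\in X$ and $\delta(V)=0$.

It remains to exclude $V=0$. In that case, let $\chi\in C_c^\infty(\R^N)$. The sequence $\chi^2u_n$ is bounded in $H$, so \eqref{key} with $\eta=\chi^2u_n$ and (a) yield
\begin{equation}\label{cutoff}
\|\chi u_n\|^2=\langle u_n,\chi^2u_n\rangle+\int|\nabla\chi|^2u_n^2\,dx=\int\chi^2|u_n|^p\,d\mu+o(1).
\end{equation}
By H\"older's inequality, the last integral is at most $[\chi u_n]^2$. If $\chi$ is supported in one of the balls of Lemma \ref{local}, it follows that $\theta^{-2}[\chi u_n]^2\le[\chi u_n]^2+o(1)$, whence $[\chi u_n]\to0$. By a finite covering, $u_n\to0$ in $L^p(\SD\cap\{1/R\le|x|\le R\})$ for every $R>1$. As $[u_n]=1$, we deduce that
$$
\int g|u_n|^p\,d\mu\to0\qquad\text{for every $g\in C(\R^N)$ vanishing at $0$ and at infinity.}
$$
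Now choose $\chi\in C_c^\infty(\R^N)$ with $\chi(0)=1$, and apply this to $g=\chi^2-\frac{1+h}2$ and to $g=|\chi|^p-\frac{1+h}2$. Since $u_n$ is balanced, we find, using also \eqref{cutoff},
$$
\|\chi u_n\|^2\to\tfrac12,\qquad[\chi u_n]^2\to\big(\tfrac12\big)^{2/p}>\tfrac12 .
$$
This contradicts \eqref{sobolev}.
\end{proof}

\section{Proof of the main result}\label{proofs}

We first check that the direction $Z_V$ is transversal to $X$.

\begin{lemma}\label{transversal}
If $V\in H\setminus\{0\}$ and $Z_V\in L^p(\SD)$, then $\int hf(V)Z_V\,d\mu>0$.
\end{lemma}

\begin{proof}
For almost every $q\in D$ the function $G(r)=r^N|V(rq)|^p$ is locally absolutely continuous on $(0,\infty)$, with $G'(r)=Nr^{N-1}(f(V)Z_V)(rq)$, and both $G'$ and $G/r$ are integrable by Fubini's theorem. So $G$ has limits at $0$ and at $\infty$, and both are zero. Integrating by parts along each such ray, we obtain
\[
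N\int hf(V)Z_V\,d\mu=-\int(x\cdot\nabla h)|V|^p\,d\mu=\int\frac{4|x|^2}{(1+|x|^2)^2}|V|^p\,d\mu>0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{localest}
Let $V\in X$ be a nondegenerate minimizer. Then there are $\rho,\kappa>0$ such that
$$
\delta(u)\ge\kappa\|u-V\|^2\qquad\text{for all }u\in X\text{ with }\|u-V\|<\rho .
$$
\end{proposition}

\begin{proof}
Otherwise there are $u_n=V+t_nw_n\in X$ with $0<t_n\to0$, $\|w_n\|=1$ and $\delta(u_n)=o(t_n^2)$. We may assume that $w_n$ converges to some $w\in H$ as in (a). By (c),
$$
\frac{f(u_n)-f(V)}{t_n}=A_nw_n,\qquad\text{where}\quad A_n=\int_0^1f'(V+\tau t_nw_n)\,d\tau\to f'(V)\quad\text{in }L^{p/(p-2)} .
$$
We write \eqref{key} for $u_n$, subtract \eqref{EL} and divide by $t_n$. Together with H\"older's inequality this gives
\begin{equation}\label{linear}
\langle w_n,\eta\rangle=\int f'(V)w_n\eta\,d\mu+o(1),\qquad\text{uniformly for }\|\eta\|\le1 .
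\end{equation}
We let $n\to\infty$ in \eqref{linear} with three choices of $\eta$.
\begin{itemize}
\item $\eta=w_n$. By (b), $w_n^2\rightharpoonup w^2$ in $L^{p/2}$. Hence $1=\int f'(V)w^2\,d\mu$, and so $w\ne0$.
\item $\eta=V$. Since $f'(V)V=(p-1)f(V)$, \eqref{EL} gives $\langle w,V\rangle=(p-1)\langle w,V\rangle$, and so $\langle w,V\rangle=0$.
\item $\eta=w$. We get $\|w\|^2=\int f'(V)w^2\,d\mu$, and so $Q_V(w)=0$ by \eqref{QV}.
\end{itemize}
By nondegeneracy, $w=aV+bZ_V$. As $w$ is nonzero and orthogonal to $V$, we have $b\ne0$, and in particular $Z_V\in H$. On the other hand $u_n$ and $V$ are balanced, so that, by (c),
$$
0=\int h\,\frac{|u_n|^p-|V|^p}{p\,t_n}\,d\mu=\int_0^1\!\!\int hf(V+\tau t_nw_n)w_n\,d\mu\,d\tau\longrightarrow\int hf(V)w\,d\mu=b\int hf(V)Z_V\,d\mu .
$$
This contradicts Lemma \ref{transversal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{1)} Let $K$ be the set of balanced minimizers. By \eqref{decomp} and the definition of $S_D$ we have $\inf_X\delta=0$, so Proposition \ref{compact} shows that $K$ is nonempty and compact. By Proposition \ref{localest} its points are isolated. Thus $K=\{\pm V^{(1)},\dots,\pm V^{(m)}\}$ with $\|V^{(i)}\|=[V^{(i)}]=1$, and the assertion follows from \eqref{decomp}.

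\textbf{2)} Choose $\rho,\kappa>0$ for which Proposition \ref{localest} holds at every point of the finite set $K$, and let $u\in X$. If $\dist(u,K)<\rho$, then $\delta(u)\ge\kappa\dist(u,K)^2$. If $\dist(u,K)\ge\rho$, then Proposition \ref{compact} gives $\delta(u)\ge\delta_0$ for some $\delta_0>0$ independent of $u$. Since $\|u\|\ge1$, in this case
$$
\dist(u,K)^2\le(\|u\|+1)^2\le4\|u\|^2=4(1+\delta(u))\le4(1+\delta_0^{-1})\,\delta(u).
$$
Hence $\delta(u)\ge C_D\dist(u,K)^2$ on all of $X$, with $C_D=\min\{\kappa,\frac{\delta_0}{4(1+\delta_0)}\}$. Finally, for $\varphi=cu_s$ as in \eqref{decomp},
\begin{equation}\label{final}
\delta(\varphi)=c^2\delta(u)\ge C_D\min_{V\in K}\|\varphi-cV_s\|^2\ge C_D\min_{i=1,\dots,m}d(\varphi,\mathcal M_{V^{(i)}})^2,
\end{equation}
which is \eqref{stability}.
\end{proof}

The hypothesis $\bar D\subset\S^{N-1}_+$ served only to obtain \eqref{strict}. The same proof therefore works under the condition used in \cite{NR} for the existence of minimizers.

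\begin{corollary}
Theorem \ref{main} remains true if $\bar D\subset\S^{N-1}_+$ is replaced by $S_D<2^{-1/N}S$. In particular, it remains true whenever $|D|<\frac12|\S^{N-1}|$.
\end{corollary}

\begin{remark}
The first inequality in \eqref{final} says slightly more than \eqref{stability}, since $c$ and $s$ are not optimized but are read off from $|\varphi|$ through \eqref{decomp}. As in \cite{CPP}, the constant $C_D$ is not explicit. The upper bounds for its optimal value obtained there in terms of eigenvalues are separate from Theorem \ref{main}, and we do not address them.
\end{remark}

\end{document}
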